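\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\T}{\mathbb T^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

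\title[Sharp particle approximations of stochastic 2D Navier--Stokes]{Sharp uniform-in-time particle approximations of the stochastic 2D Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ point vortices on the torus with random intensities, individual noise and environmental transport noise. We prove that the conditional law of $k$ vortices has relative entropy at most $Ce^{-ct}k^2/N^2$ with respect to its mean field limit. The constants are deterministic and do not depend on the environmental noise. The viscosity is any positive number, and the intensities and the initial density need only be bounded. Even without environmental noise, the rate $k^2/N^2$ was previously known only at high viscosity. We also prove a matching lower bound in $k$ and $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

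\subsection{Motivation and main results}
We determine how fast a system of random point vortices approaches the stochastic Navier--Stokes equation in vorticity form,
\begin{equation}\label{ns}
\mathrm dv=(\Delta v-K*v\cdot\nabla v)\dd t-\sum_{l=1}^d\sigma_l\cdot\nabla v\circ\mathrm dW^l_t .
\end{equation}
The torus $\T=(\mathbb R/2\pi\mathbb Z)^2$ carries the normalized Lebesgue measure $\mathrm dx$, the fields $\sigma_l$ are smooth and divergence free, and $K$ is the Biot--Savart kernel:
\[
K=\nabla^\perp G,\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad G(x)=\sum_{p\in\mathbb Z^2\setminus\{0\}}|p|^{-2}e^{ip\cdot x}.
\]
The vortices have intensities $\xi_1,\dots,\xi_N$, where $N\ge2$, and move according to
\begin{equation}\label{vortex}
\mathrm dX_i=\frac1N\sum_{j\ne i}\xi_jK(X_i-X_j)\dd t+\sqrt2\dd B_i+\sum_{l=1}^d\sigma_l(X_i)\circ\mathrm dW^l_t .
\end{equation}
Write $Y_i=(\xi_i,X_i)\in E:=\mathbb R\times\T$. Let $\varpi$ be the law of $\xi_1$ and put $m=\varpi\otimes\mathrm dx$. The $Y_i(0)$ are i.i.d.\ with law $f_0\,m$, so $f_0(z,\cdot)$ is the initial density of a vortex of intensity $z$. We denote by $F^{N,k}_t$ the density, with respect to $m^{\otimes k}$, of the conditional law of $(Y_1(t),\dots,Y_k(t))$ given $W$, and we set $F^N=F^{N,N}$. The expected limit of $F^{N,k}_t$ is $f_t^{\otimes k}$, where
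\begin{equation}\label{mf}
\mathrm df=(\Delta f-u\cdot\nabla f)\dd t-\sum_{l=1}^d\sigma_l\cdot\nabla f\circ\mathrm dW^l_t,\qquad u=K*v,\qquad v=\int zf(z,\cdot)\,\varpi(\mathrm dz).
\end{equation}
The function $v$ then solves \eqref{ns}.

For $\sigma=0$, propagation of chaos goes back to Osada \cite{Os} and Fournier, Hauray and Mischler \cite{FHM}. Jabin and Z.~Wang \cite{JW} made it quantitative by bounding the relative entropy $H(F^N_t|f_t^{\otimes N})$ independently of $N$, and Guillin, Le Bris and Monmarch\'e \cite{GLM} made this bound uniform in time. Environmental noise was treated by Shao and Zhao \cite{SZ}, whose theorem is our starting point; see also \cite{Ni,SZ2}. They assume that $\varpi$ has a compactly supported density and positive mean, and that $f_0$ is independent of $z$, belongs to $H^3$ and is bounded away from zero. They obtain
\begin{equation}\label{sz}
\sup_{t\le T}H(F^N_t|f_t^{\otimes N})\le\exp\Big(C\int_0^T(1+\|v_t\|_{H^4}^2)\dd t\Big)\qquad\text{a.s.}
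\end{equation}

Global bounds of this kind give the order $k/N$ for the entropy of $k$ particles. Lacker \cite{La} discovered that for less singular interactions the correct order is $k^2/N^2$; a uniform-in-time version for weak interactions is in \cite{LL}. S.~Wang \cite{Wa} proved this rate for the vortex model with $\sigma=0$, equal intensities, regular positive data and high viscosity. At arbitrary viscosity he obtained $O(N^{-2})$ for fixed $k$ and short times, and he left open whether the viscosity restriction in his entropy estimate can be lifted. Feng and Z.~Wang \cite{FW} treated general intensities on the plane, again at high viscosity. They also observed that \cite{SZ} does not need the independence of $\xi_i$ and $X_i(0)$.

Our main result improves \eqref{sz} and answers S.~Wang's question for the vortex model with i.i.d.\ data.

\begin{theorem}\label{main}
Suppose that $|\xi_1|\le A$ and $f_0\le M$, as in Assumption \ref{ass}. For every $\gamma\in(0,2)$ there is a constant $C$, depending only on $A$, $M$ and $\gamma$, such that almost surely
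\begin{equation}\label{mainbound}
H\big(F^{N,k}_t\,\big|\,f_t^{\otimes k}\big)\le Ce^{-\gamma t}\,\frac{k^2}{N^2}\qquad\text{for all }t\ge0\text{ and }1\le k\le N.
\end{equation}
\end{theorem}

There is no smallness condition on $A$. The model with viscosity $\nu>0$ becomes \eqref{vortex} after a time change, with $\xi_i/\nu$ and $\sigma_l/\sqrt\nu$ in place of $\xi_i$ and $\sigma_l$. It therefore satisfies \eqref{mainbound} with $C=C(A/\nu,M,\gamma)$ and decay $e^{-\gamma\nu t}$.

Since $C$ does not depend on the noise, the fields $\sigma_l$ may vary with $N$. Neither regularity nor positivity of $f_0$ is required. Thus every nonzero $v_0\in L^\infty(\T)$, for instance a signed vortex patch, is covered by the usual sampling: $X_i(0)$ has density $|v_0|/\|v_0\|_{L^1}$ and $\xi_i=\|v_0\|_{L^1}\operatorname{sgn}v_0(X_i(0))$.

Pinsker's inequality turns Theorem \ref{main} into an estimate for the vorticity. The corresponding rate in \cite{SZ} is $N^{-1/2}$.

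\begin{corollary}
Under the same assumptions, almost surely, for all $t\ge0$ and $k\le N$,
\[
\Big\|\int_{\mathbb R^k}z_1\cdots z_k\,F_t^{N,k}\dd\varpi^{\otimes k}-v_t^{\otimes k}\Big\|_{L^1(\mathbb T^{2k})}\le CA^ke^{-\gamma t/2}\,\frac kN .
\]
\end{corollary}

If $\varpi=\delta_0$ or $f_0\equiv1$, the entropy in \eqref{mainbound} vanishes. For positive $C^1$ data these are the only cases in which the order $k^2/N^2$ can be improved.

\begin{theorem}\label{lower}
In addition to Assumption \ref{ass}, suppose that $f_0(z,\cdot)$ is positive and $C^1$ for $\varpi$-a.e.\ $z$, that $\varpi\neq\delta_0$, and that $f_0$ is not $m$-a.e.\ equal to $1$. For every choice of the fields $\sigma_l$ and every $T>0$ there are $c>0$ and $N_0$ such that
\[
\sup_{t\le T}\mathbb E\,H\big(F^{N,k}_t\,\big|\,f_t^{\otimes k}\big)\ge c\,\frac{k^2}{N^2}\qquad\text{for all }N\ge N_0\text{ and }2\le k\le N.
\]
\end{theorem}

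We do not treat unbounded initial densities, the whole plane, or the endpoint $\gamma=2$.

\subsection{Methodology and difficulties}
We use Lacker's entropy hierarchy \cite{La}, including his idea of solving it twice. Following \cite{Wa}, we keep the Fisher informations in the hierarchy and split the kernel by scales. As in \cite{FHM}, entropy dissipation is our only source of regularity. This is why the noise does not enter the constants. Three difficulties remain.

First, the kernel is critical. The velocity error at level $n$ is bounded by the Fisher information at level $n+1$, but the constant cannot be absorbed at low viscosity. We show that the constant for the small scales is as small as we please, unless the conditional law of vortex $n+1$ puts a fixed mass in a small disc. By exchangeability this requires a fixed fraction of all vortices to gather in that disc. Incompressibility makes this event exponentially unlikely (Proposition \ref{key}).

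Second, this argument needs a reference density that is bounded below. We therefore observe some of the vortices through a noisy channel, which replaces a vortex by a uniformly distributed one with probability $1/2$. The channel commutes with incompressible transport, so the observations satisfy a usable hierarchy (Lemma \ref{hier}).

Third, for strong interactions the usual hierarchy produces a growth in time that the logarithmic Sobolev inequality cannot compensate. We split the velocity error into a divergence free part, which is harmless near equilibrium, and a part controlled by the second difference of the entropies in $n$ (Lemma \ref{outer}). The interpretation of this second difference as a conditional entropy appears in \cite{Wa} and is used for Gibbs measures in \cite{RW}.

\medskip
\noindent\textbf{Organization of the paper:}
Section \ref{sec:pre} contains the setting and the a priori estimates. Section \ref{sec:cond} derives the hierarchy and the small scale estimate. Theorems \ref{main} and \ref{lower} are proved in Sections \ref{sec:quant} and \ref{sec:opt}. Well-posedness and regularization are deferred to Appendix \ref{app}.

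\medskip
\noindent\textbf{Notations:}
Points of $E$ are written $y=(z,x)$. Derivatives act on positions only, and $\nabla_i=\nabla_{x_i}$. Integrals without a specified measure, and the bracket $\langle\cdot,\cdot\rangle$, refer to the product reference measure. The disc $B(x,r)$ has measure at most $r^2$, and we identify it with $\mathbb R\times B(x,r)\subset E$. In Sections \ref{sec:pre}--\ref{sec:quant}, the constants $C$ and $c$ depend only on $A$, $M$ and the parameters $\gamma,\eps,\kappa$ in use. The constant $C_0$ depends only on $A$ and $M$. All of them may change from line to line.

\section{Preliminary}\label{sec:pre}

\subsection{Assumptions}
\begin{assumption}\label{ass}
The $Y_i(0)$ are i.i.d.\ with law $f_0\,m$, where $\varpi([-A,A])=1$, $0\le f_0\le M$ and $\int f_0(z,x)\dd x=1$. The initial data and the standard Brownian motions $B_i$ and $W^l$ are mutually independent. The fields $\sigma_1,\dots,\sigma_d$ are smooth and divergence free.
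\end{assumption}

\subsection{The Biot--Savart kernel}
Let $\chi_\delta$, $0<\delta\le1/4$, be a standard radial mollifier supported in $B(0,\delta)$. Put $G_\delta=G*\chi_\delta$ and $K_\delta=\nabla^\perp G_\delta$. Since $K$ is harmonic away from the origin, $K_\delta=K$ outside $B(0,\delta)$. Since $G$ has a logarithmic singularity, we have uniformly in $\delta$
\begin{equation}\label{kernel}
\|G_\delta\|_{L^2}\le C_0,\qquad |\nabla G_\delta(x)|\le C_0|x|^{-1},\qquad|\nabla^2G_\delta(x)|\le C_0|x|^{-2}.
\end{equation}

\begin{lemma}
For $0<r\le1/2$, $x_0\in\T$ and $0\le g\in W^{1,1}(\T)$,
\begin{equation}\label{hardy}
\int_{B(x_0,r^2)}\frac{g(x)}{|x-x_0|}\dd x\le\int_{B(x_0,r)}(|\nabla g|+4g)\dd x .
\end{equation}
Moreover, for every $g\in W^{1,1}(\T)$,
\begin{equation}\label{w11}
\|K_\delta*g\|_{L^\infty}\le C_0\|\nabla g\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $\phi(\rho)=\min(\rho,r^2)$ for $\rho\le r/2$ and $\phi(\rho)=2r(r-\rho)_+$ for $\rho\ge r/2$. The field $x\phi(|x|)/|x|^2$ is bounded by $1$ and supported in $B(0,r)$. Its divergence is
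\[
\phi'(|x|)/|x|\ge|x|^{-1}\one_{B(0,r^2)}-4\cdot\one_{B(0,r)}.
\]
Integration by parts gives \eqref{hardy}. For \eqref{w11}, use $\int K_\delta=0$ and \eqref{kernel}, apply \eqref{hardy} with $r=1/2$ to $|g-\int g|$, and conclude by the $L^1$ Poincar\'e inequality.
\end{proof}

\subsection{Definitions of solutions}
Solutions of \eqref{vortex} are probabilistically strong solutions without collisions.

\begin{definition}
A solution of \eqref{mf} is a process $f$, adapted to the filtration of $W$, such that $0\le f\le M$, $f\in C([0,\infty);L^2(m))$ and $\nabla f\in L^2_{\rm loc}([0,\infty);L^2(m))$ almost surely, and such that \eqref{mf} holds weakly in $x$.
\end{definition}

The \emph{regularized model} is obtained by replacing $K$ with $K_\delta$ and $f_0$ with $f_0^\delta=(1-\delta)f_0*\chi_\delta+\delta$ in both \eqref{vortex} and \eqref{mf}. We denote its densities by $F^{N,\delta}$ and $f^\delta$. For a function $g$ of $n$ particles we abbreviate
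\[
\mathrm Dg=\mathrm dg+\sum_{i\le n}\sum_{l\le d}\sigma_l(x_i)\cdot\nabla_ig\circ\mathrm dW^l .
\]

\begin{proposition}\label{wp}
Under Assumption \ref{ass}, equations \eqref{vortex} and \eqref{mf} have unique solutions. The regularized densities are smooth in the positions and satisfy $\delta\le f^\delta\le M$, $\delta^N\le F^{N,\delta}\le M^N$ and
\begin{equation}\label{liouville}
\mathrm DF^{N,\delta}=\sum_i\Big(\Delta_iF^{N,\delta}-\frac1N\sum_{j\ne i}\dv_i\big(z_jK_\delta(x_i-x_j)F^{N,\delta}\big)\Big)\dd t .
\end{equation}
For fixed $N$ and along a sequence $\delta\to0$, almost surely $F_t^{N,\delta}\to F_t^N$ and $f_t^\delta\to f_t$ in $L^1$, locally uniformly in $t$.
\end{proposition}

\emph{From here until the last step of Section \ref{sec:quant} we work with the regularized model. We fix a realization of $W$ and omit $\delta$ from $F,f,u,v$.}

\subsection{Relative entropy and Fisher information}
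For probability densities $g,g'$ put
\[
H(g|g')=\int g\log\frac g{g'},\qquad I(g|g')=\int g\Big|\nabla\log\frac g{g'}\Big|^2,\qquad I(g)=I(g|1).
\]
These quantities are not normalized by the number of particles. The entropy is jointly lower semicontinuous and decreases under Markov kernels. It satisfies
\begin{equation}\label{pinsker}
\|g-g'\|_{L^1}^2\le2H(g|g'),\qquad\|\sqrt g-\sqrt{g'}\|_{L^2}^2\le H(g|g').
\end{equation}
The logarithmic Sobolev inequality on the circle, the Holley--Stroock perturbation lemma and tensorization \cite[Chapter 5]{BGL} give
\begin{equation}\label{lsi}
I(g|q^{\otimes n})\ge2\,\frac{\inf q}{\sup q}\,H(g|q^{\otimes n}).
\end{equation}
Here the particles may carry labels, such as $z$, provided the labels have the same joint law under $g$ and $q^{\otimes n}$: one applies the inequality for fixed labels and integrates. This use of \eqref{lsi} for vortices follows \cite{GLM}.

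Suppose that smooth positive probability densities satisfy $\mathrm Dg=(\Delta g-\dv\Phi)\dd t$ and $\mathrm Dg'=(\Delta g'-\dv(bg'))\dd t$. Then
\begin{equation}\label{rule}
\frac{\mathrm d}{\mathrm dt}H(g|g')+I(g|g')=\int\nabla\log\frac g{g'}\cdot(\Phi-bg).
\end{equation}
Indeed, let $\Theta_t$ be the stochastic flow of $\sum_l\sigma_l\circ\mathrm dW^l$, acting on every position. It preserves Lebesgue measure, and $\mathrm d(g\circ\Theta_t)=(\mathrm Dg)\circ\Theta_t$ by the It\^o--Wentzell formula \cite{Ku}. Hence $H(g|g')=H(g\circ\Theta_t|g'\circ\Theta_t)$ can be differentiated pathwise. Changing variables back and integrating by parts gives \eqref{rule}.

\begin{lemma}\label{apriori}
Let $\cI(t)=\frac1NI(F^N_t)+I(f_t)$ and $r_N(t)=\min(e^{-N},\cI(t))$. For every $\gamma\in(0,2)$,
\[
\int_0^\infty e^{\gamma t}(\cI+N^2r_N)\dd t\le C,\qquad\|f_t-1\|_{L^\infty}\le C_0e^{-t}.
\]
\end{lemma}

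\begin{proof}
The drift is divergence free, so \eqref{rule} gives $\frac{\mathrm d}{\mathrm dt}H(F^N|1)=-I(F^N)\le-2H(F^N|1)$. Also $H(F^N_0|1)\le N\log M$. The same argument applies to $f$, and therefore $\int_t^\infty\cI\le2e^{-2t}\log M$. This proves the bound for $\cI$. For $r_N$, use $r_N\le e^{-N}$ when $t\le N/4$ and $r_N\le\cI$ afterwards. This gives $\int e^{\gamma t}r_N\le e^{-N/2}+Ce^{-(2-\gamma)N/4}$.

The last bound follows from Moser's iteration. Let $g=f(z,\cdot)-1$, so that $\|g_t\|_{L^2}\le Me^{-t}$. For $p\ge2$, the function $h=|g|^{p/2}$ satisfies $\frac{\mathrm d}{\mathrm dt}\|h\|_{L^2}^2\le-2\|\nabla h\|_{L^2}^2$. In particular all these $L^p$ norms decrease. Integrating $\|h\|_{L^4}^4\le C_0\|h\|_{L^2}^2\|h\|_{H^1}^2$ in time gives $\|g_{t+\tau}\|_{L^{2p}}\le(C_0/\tau)^{1/(2p)}\|g_t\|_{L^p}$ for $\tau\le1$. Iterating with $p=2^j$ and $\tau=2^{-j}$, $j\ge1$, yields $\|g_{t+1}\|_{L^\infty}\le C_0\|g_t\|_{L^2}$.
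\end{proof}

\section{Conditional distributions and the entropy hierarchy}\label{sec:cond}

\subsection{Noisy observations}
Let $\hat E=\{1,\frac12\}\times E$, with points $o=(s,y)$. Let $\hat m$ be the product of the uniform law on $\{1,\frac12\}$ and $m$. Define the resampling operator
\[
(\cT g)(s,y)=s\,g(y)+(1-s)\int g\dd m,
\]
and let $\cT_i$ denote its action on the $i$-th variable. Put
\[
P^n=\cT_1\cdots\cT_nF^{N,n},\qquad q=\cT f .
\]
At a fixed time we realize these densities on an auxiliary probability space, with probability $\bP$ and expectation $\bE$. Draw $(Y_1,\dots,Y_N)$ from $F^N_t$, and draw independent uniform marks $s_i\in\{1,\frac12\}$. Let $(\hat\xi_i,\hat X_i)$ equal $Y_i$ with probability $s_i$, and an independent sample of $m$ otherwise. The observations $O_i=(s_i,\hat\xi_i,\hat X_i)$ are exchangeable, and $(O_1,\dots,O_n)$ has density $P^n$. We identify functions of $(o_1,\dots,o_n)$ with random variables.

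Set $H_0=0$ and
\[
H_n=H(P^n|q^{\otimes n}),\qquad D_n=H_{n+1}-H_n,\qquad S_n=\nabla_1\log\frac{P^n}{q^{\otimes n}},\qquad J_n=\bE|S_n|^2 .
\]
By symmetry $I(P^n|q^{\otimes n})=nJ_n$. Let $\sH=H(F^N|f^{\otimes N})$. Then
\begin{equation}\label{compare}
H_n\le H_{n+1}\le\sH,\qquad H(F^{N,k}|f^{\otimes k})\le2H_{2k}\quad(2k\le N).
\end{equation}
For the last inequality, condition on the marks: with probability at least $1/2$, at least $k$ of the first $2k$ marks equal $1$.

For $1\le n<N$, let $\mu_n$ be the conditional density of $Y_{n+1}$ given $O_1,\dots,O_n$. Let $\mu_n'$ be its conditional density given $O_2,\dots,O_n$. Then $P^{n+1}=P^n\,\cT\mu_n$. The chain rule and exchangeability give
\begin{equation}\label{chain}
\begin{aligned}
\bE H(\cT\mu_n|q)&=D_n,&\qquad\bE H(\cT\mu_n'|q)&=D_{n-1},\\
\bE H(\cT\mu_n|\cT\mu_n')&=D_n-D_{n-1},&\qquad\bE I(\cT\mu_n|q)&=J_{n+1}.
\end{aligned}
\end{equation}
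In particular $0\le D_{n-1}\le D_n$.

We write $\nabla\mu_n$ for the gradient of $\mu_n$ in its own position variable, and $\nabla_1\mu_n$ for its gradient in the conditioning variable $x_1$. The increment $S_{n+1}-S_n=\nabla_1\log\cT\mu_n(O_{n+1})$ has mean zero given $O_1,\dots,O_n$. Keeping only the contribution of $s_{n+1}=\frac12$, where $\cT\mu_n=(1+\mu_n)/2\ge1/2$, we get
\begin{equation}\label{increment}
J_{n+1}-J_n=\bE|S_{n+1}-S_n|^2\ge\frac14\,\bE\int|\nabla_1\log(1+\mu_n)|^2\dd m .
\end{equation}

The conditional velocity, its error, and two associated quantities are
\[
V_n=\int zK_\delta(x_1-x)\mu_n(z,x)\dd m,\quad U_n=V_n-u(x_1),\quad\cA_n=\bE[S_n\cdot U_n],\quad\cU=\bE|U_1|^2 .
\]
By convexity, $\int|\nabla_ig|^2/g$ does not increase when a variable is integrated out or when some $\cT_j$ is applied. Hence
\begin{equation}\label{absolute}
\bE|\nabla_1\log P^n|^2\le\cI,\qquad\bE I(\mu_n)\le\cI .
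\end{equation}
Since $\|\nabla\mu\|_{L^1(m)}^2\le I(\mu)$ for a probability density $\mu$, \eqref{w11} gives
\begin{equation}\label{crude}
\|u\|_{L^\infty}^2+\bE|V_n|^2+\bE|U_n|^2\le C_0\,\cI .
\end{equation}

\subsection{The hierarchy}
\begin{lemma}\label{hier}
For $1\le n<N$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}H_n+nJ_n\le{}&\frac{n(N-n)}N|\cA_n|+\frac{n(n-1)}{4N}\Big(|\cA_{n-1}|+C_0\sqrt{\cI\,(J_n-J_{n-1})}\Big)\\
&+\frac{n^2}N\big(\sqrt{\cI}+\sqrt{J_n}\big)\sqrt{\cU}+C_0\frac nN\sqrt{\cI J_n}.
\end{align*}
The second term on the right is absent when $n=1$.
\end{lemma}

\begin{proof}
Step 1: The equation for $P^n$. Let $b$ be divergence free in $x_i$ and independent of $z_i$. Then $\dv_i(b\,\cdot)$ and $\Delta_i$ annihilate functions that do not depend on $y_i$, and their images have zero $y_i$-integral. Both operators therefore commute with $\cT_i$. Integrating \eqref{liouville} in $y_{n+1},\dots,y_N$ and applying $\cT_1\cdots\cT_n$, we find
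\[
\mathrm DP^n=\sum_{i\le n}(\Delta_iP^n-\dv_i\Phi_i)\dd t,\qquad\Phi_1=\frac{N-n}NP^nV_n+\frac1N\sum_{j=2}^n\Phi_{1j}.
\]
Here, with $\mu=\mu_{n-1}$ and $\mathsf k=z_nK_\delta(x_1-x_n)$,
\begin{equation}\label{flux}
\Phi_{1n}=P^{n-1}\cT_n(\mathsf k\mu)=P^{n-1}\big[\mathsf k\,\cT\mu-(1-s_n)(\mathsf k-V_{n-1})\big].
\end{equation}
The other fluxes are obtained by permutation. Likewise $\mathrm Dq=(\Delta q-\dv(uq))\dd t$. By \eqref{rule} and symmetry,
\begin{equation}\label{identity}
\frac{\mathrm d}{\mathrm dt}H_n+nJ_n=\frac{n(N-n)}N\cA_n+\frac{n(n-1)}N\mathcal P-\frac nN\bE[S_n\cdot u(x_1)],
\end{equation}
where $\mathcal P=\int S_n\cdot(\Phi_{1n}-u(x_1)P^n)$. The last term of \eqref{identity} is bounded using \eqref{crude}.

Step 2: An identity for $\mathcal P$ when $n\ge2$. Insert $S_n=S_{n-1}+\nabla_1\log\cT\mu$. Integrating in $o_n$ shows that $S_{n-1}$ contributes $\cA_{n-1}$. The second summand has zero integral against $u(x_1)P^n$. Against the first term of \eqref{flux} it gives
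\[
\frac34\,\bE\int\mathsf k\cdot\nabla_1\mu\dd m=\frac34\int P^{n-1}\dv_1U_{n-1}=-\frac34\cA_{n-1}-\frac34\bE[\nabla\log q(O_1)\cdot U_{n-1}].
\]
We used that $s_n$ has mean $3/4$ and that $K_\delta$ and $u$ are divergence free. Since $\bE[U_{n-1}|O_1]=U_1$, we arrive at
\[
\mathcal P=\frac14\cA_{n-1}-\frac34\bE[\nabla\log q(O_1)\cdot U_1]-\frac14\bE\int\nabla_1\ell\cdot(\mathsf k-V_{n-1})\dd m,\qquad\ell=\log(1+\mu).
\]

Step 3: Estimates. We have $\nabla\log q=\nabla\log P^1-S_1$ and $J_1\le J_n$. By \eqref{absolute}, the middle term of $\mathcal P$ is at most $(\sqrt{\cI}+\sqrt{J_n})\sqrt{\cU}$. In the last term we move the derivative off the kernel, in the spirit of \cite{JW}:
\[
\int P^{n-1}\nabla_1\ell\cdot K_\delta(x_1-x_n)\dd x_1=-\int G_\delta(x_1-x_n)\,\nabla_1^\perp P^{n-1}\cdot\nabla_1\ell\dd x_1 .
\]
By Cauchy--Schwarz, the last term of $\mathcal P$ is therefore at most
\[
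\Big(A\|G_\delta\|_{L^2}\big(\bE|\nabla_1\log P^{n-1}|^2\big)^{1/2}+\big(\bE|V_{n-1}|^2\big)^{1/2}\Big)\Big(\bE\int|\nabla_1\ell|^2\dd m\Big)^{1/2}.
\]
By \eqref{increment}--\eqref{crude}, this is at most $C_0\sqrt{\cI(J_n-J_{n-1})}$.
\end{proof}

\subsection{The small scales of the kernel}
\begin{lemma}\label{local}
Let $\mu$ and $f\le M$ be positive probability densities on $E$, smooth in $x$. For $x_0\in\T$ and $0<r\le1/2$,
\[
\Big(\int_{B(x_0,r^2)}\frac{|\mu-f|}{|x-x_0|}\dd m\Big)^2\le C_0\big(r^2+\mu(B(x_0,r))\big)\big(H(\cT\mu|\cT f)+I(\cT\mu|\cT f)\big).
\]
\end{lemma}

\begin{proof}
Let $h=\sqrt{(1+\mu)/(1+f)}-1$. On the component $s=\frac12$, which has weight $\frac12$, we have $\cT\mu/\cT f=(1+h)^2$ and $\cT f\ge\frac12$. The second inequality of \eqref{pinsker} and the definition of $I$ give
\[
\int(h^2+|\nabla h|^2)\dd m\le4\big(H(\cT\mu|\cT f)+I(\cT\mu|\cT f)\big).
\]
Next, $|\mu-f|\le(1+M)g$ with $g=2|h|+h^2$, and $|\nabla g|+4g\le8(1+|h|)(|h|+|\nabla h|)$. Apply \eqref{hardy} for each $z$, integrate in $z$, and use Cauchy--Schwarz. It remains to note that $h^2\le2+\mu$, so
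\[
\int_{B(x_0,r)}(1+|h|)^2\dd m\le6r^2+2\mu(B(x_0,r)).\qedhere
\]
\end{proof}

For $\eta>\delta$ write $U_n=U_n^\flat+U_n^\sharp$, where
\[
U_n^\flat=\int zK_\eta(x_1-x)(\mu_n-f)\dd m,\qquad U_n^\sharp=\int z(K_\delta-K_\eta)(x_1-x)(\mu_n-f)\dd m .
\]
The next estimate is what removes the restriction on the viscosity.

\begin{proposition}\label{key}
For every $\kappa>0$ there are $\eta>0$, $N_0$ and $C$, depending only on $A,M,\kappa$, such that for $\delta<\eta$, $N\ge N_0$ and $1\le n\le N/2$,
\[
\bE|U_n^\sharp|^2\le\kappa\,(J_{n+1}+D_n)+Cr_N .
\]
\end{proposition}

\begin{proof}
Let $\alpha\in(0,1)$ be fixed below. Choose $R\le1/2$ with $R^2\le\alpha$ and $2MR^{\alpha/4}\le e^{-1}$. Take $\eta=R^2$ and $N_0\ge20/\alpha$.

Step 1: Concentration is unlikely. For $r\le R$, let $Z_r$ be the fraction of the indices $j\in\{n+1,\dots,N\}$ with $X_j\in B(\hat X_1,r)$. By exchangeability,
\[
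\mu_n(B(\hat X_1,r))=\bE[Z_r\,|\,O_1,\dots,O_n]\le\frac\alpha2+\bP(Z_r\ge\alpha/2\,|\,O_1,\dots,O_n).
\]
The density of $(O_1,\dots,O_n,Y_{n+1},\dots,Y_N)$ is $\cT_1\cdots\cT_nF^N\le M^N$. Under the reference measure all positions are independent and uniform. The event $Z_r\ge\alpha/2$ requires at least $\alpha N/4$ of the $X_j$ to lie in the disc. A union bound over sets of indices gives
\[
\bP(Z_r\ge\alpha/2)\le(2M)^Nr^{\alpha N/2}\le e^{-N}r^5 .
\]
By Markov's inequality,
\begin{equation}\label{concentration}
\bP\big(\mu_n(B(\hat X_1,r))>\alpha\big)\le\frac2\alpha e^{-N}r^5,\qquad 0<r\le R.
\end{equation}

Step 2: A random scale. Let $\rho$ be the largest radius of the form $2^{-j}R$, $j\ge0$, with $\mu_n(B(\hat X_1,\rho))\le\alpha$. By \eqref{concentration},
\[
\bE[\rho^{-4}\one_{\rho<R}]\le\sum_{j\ge1}(2^{-j}R)^{-4}\,\frac2\alpha e^{-N}(2^{1-j}R)^5\le Ce^{-N}.
\]
The kernel $K_\delta-K_\eta$ is supported in $B(0,R^2)$ and bounded by $C_0/|x|$. Inside $B(\hat X_1,\rho^2)$ we use Lemma \ref{local}. The remaining region contributes only if $\rho<R$, and there the kernel is at most $C_0\rho^{-2}$. Hence
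\[
|U_n^\sharp|^2\le C_0\alpha\big(H(\cT\mu_n|q)+I(\cT\mu_n|q)\big)+C_0\rho^{-4}\one_{\rho<R}.
\]
Fix $\alpha$ with $C_0\alpha\le\kappa$. By \eqref{chain}, $\bE|U_n^\sharp|^2\le\kappa(J_{n+1}+D_n)+Ce^{-N}$. The proof of \eqref{crude} also gives $\bE|U_n^\sharp|^2\le C_0\cI$. The two bounds together imply the claim.
\end{proof}

\section{Quantitative convergence}\label{sec:quant}

\subsection{Two auxiliary estimates}
Put
\[
\Sigma=\frac{\cI}{N^2}+\frac{\sqrt{\cI\,\cU}+\cU}N .
\]

\begin{lemma}\label{global}
For $\gamma\in(0,2)$, $T\ge0$ and $N\ge2$,
\begin{equation}\label{globalbound}
e^{\gamma T}\sH(T)\le CN^2\int_0^Te^{\gamma t}\Sigma\dd t\le CN .
\end{equation}
Consequently,
\begin{equation}\label{remainder}
\int_0^\infty e^{\gamma t}(r_N+N^{-3}\sH)\dd t\le CN^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N\sJ=I(F^N|f^{\otimes N})$ and $b=\frac1N\sum_{j\ge2}\xi_jK_\delta(X_1-X_j)-u(X_1)$. This field is divergence free in $X_1$, so \eqref{rule} gives
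\[
\frac{\mathrm d}{\mathrm dt}\sH+N\sJ=-N\,\bE\big[\nabla\log f(Y_1)\cdot\bE[b|Y_1]\big].
\]
The $L^2(\bP)$ norm of $\nabla\log f(Y_1)$ is at most $\sqrt{\cI}+\sqrt{\sJ}$. The event $s_1=1$ has probability $\frac12$ and is independent of the $Y_i$. On it, $\bE[b|Y_1]=\frac{N-1}NU_1-\frac1Nu(X_1)$. The right-hand side is therefore at most
\[
\big(\sqrt{\cI}+\sqrt{\sJ}\big)\big(N\sqrt{2\cU}+C_0\sqrt{\cI}\big)\le\eps N\sJ+CN^2\Sigma .
\]
Choose $\eps$ with $2(1-\eps)>\gamma$. By \eqref{lsi} and Lemma \ref{apriori}, $(1-\eps)N\sJ\ge\gamma\sH$ for all $t\ge C$. Since $\sH(0)=0$, Gronwall's lemma gives the first inequality of \eqref{globalbound}. The second follows from $\cU\le C_0\cI$ and Lemma \ref{apriori}. For \eqref{remainder}, use Lemma \ref{apriori} and apply \eqref{globalbound} with a larger $\gamma$.
\end{proof}

\begin{lemma}\label{outer}
For every $\eps\in(0,\frac1{100})$ there are $\eta,N_0,t_0$ and $C_1\ge1$, depending only on $A,M,\eps$, with the following property. Let $a(t)=\eps+C_1\one_{t\le t_0}$. For $\delta<\eta$, $N\ge N_0$ and $1\le n\le N/2$,
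\begin{align}
|\cA_n|&\le\eps J_{n+1}+a(t)D_n+C_1(D_n-D_{n-1})+Cr_N,\label{outerbound}\\
\cU&\le C(J_2+H_2+r_N),\label{Ubound}\\
nJ_n&\ge2(1-\eps)H_n\qquad\text{if }t\ge t_0.\label{lsin}
\end{align}
\end{lemma}

\begin{proof}
Take $\eta$ and $N_0$ from Proposition \ref{key} with $\kappa=\eps^2/3$. Split $U_n^\flat=U'+U''$, where
\[
U'=\int zK_\eta(x_1-x)(\mu_n'-f)\dd m,\qquad U''=\int zK_\eta(x_1-x)(\mu_n-\mu_n')\dd m .
\]
Pinsker's inequality on the component $s=1$ gives $\|g-g'\|_{L^1}^2\le4H(\cT g|\cT g')$. Since $K_\eta$ is bounded, \eqref{chain} yields
\[
\bE|U'|^2\le CD_{n-1}\le CD_n,\qquad\bE|U''|^2\le C(D_n-D_{n-1}).
\]
Together with Proposition \ref{key}, the case $n=1$ proves \eqref{Ubound}.

The density $\mu_n'$ does not depend on $o_1$, so $U'$ is divergence free in $x_1$. Therefore
\[
\bE\Big[\frac{S_n\cdot U'}{q(O_1)}\Big]=\int\nabla_1\Big(\frac{P^n}{q^{\otimes n}}\Big)\cdot U'\,\prod_{j=2}^nq(o_j)=0 .
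\]
It follows that $|\bE[S_n\cdot U']|\le C\zeta(t)\sqrt{J_nD_n}$, where $\zeta(t)=\min(1,\|1-1/q_t\|_{L^\infty})$. Young's inequality now gives
\[
|\cA_n|\le\frac\eps2J_n+\frac3{2\eps}\bE|U_n^\sharp|^2+C_1\zeta(t)^2D_n+C_1(D_n-D_{n-1})
\]
for a suitable $C_1$. By Lemma \ref{apriori} we can choose $t_0$ such that $C_1\zeta^2\le\eps/2$ and $\inf q\ge(1-\eps)\sup q$ for $t\ge t_0$. Then \eqref{outerbound} follows from Proposition \ref{key} and $J_n\le J_{n+1}$. The labels $(s_i,\hat\xi_i)$ have the same law under $P^n$ and $q^{\otimes n}$, so \eqref{lsi} gives \eqref{lsin}.
\end{proof}

\subsection{Evolving the relative entropy}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps=(2-\gamma)/200$ and let $a,C_1,t_0,\eta$ be as in Lemma \ref{outer}. Let $\delta<\eta$ and $T\ge0$, and put
\[
\gamma_0=2-23\eps,\qquad\Gamma=e^{24\eps T},\qquad L=\lfloor N/2\rfloor .
\]
We shall prove that
\begin{equation}\label{goal}
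H(F_T^{N,k}|f_T^{\otimes k})\le C\,\Gamma^6e^{-\gamma_0T}\frac{k^2}{N^2}.
\end{equation}
This is enough, because $\Gamma^6e^{-\gamma_0T}=e^{-(2-167\eps)T}\le e^{-\gamma T}$.

Let $N_1$ be a large constant depending only on $A,M,\eps$. If $N\le N_1$ or $\Gamma>\sqrt N$, then $N\le C\Gamma^6N^{-2}$, and \eqref{goal} follows from \eqref{globalbound}. From now on we assume
\begin{equation}\label{regime}
N>N_1,\qquad\Gamma\le\sqrt N .
\end{equation}

Step 1: The weights. Let $\psi(r)=\log(1+e^r)$. Then
\[
0<\psi''\le\psi'\le\min(1,\psi),\qquad r_+\le\psi(r)\le\min(e^r,1+r_+).
\]
In particular, $\psi$ and $\psi'$ change by a factor of at most $e$ on an interval of length one. For $t\le T$ set
\[
\theta(t)=\frac\eps{C_1}\exp\Big(-6\int_t^Ta\Big).
\]
Then $\dot\theta=6a\theta$, $C_1\theta\le a$ and $c\Gamma^{-1/4}\le\theta\le1$. By \eqref{regime}, $L\theta(0)\ge cN^{7/8}\ge8\log N$. For a parameter $\lambda$ with
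\begin{equation}\label{lambda}
4\le\lambda\le L\theta(0)/2,
\end{equation}
define
\[
w_n=\psi(\lambda-n\theta),\qquad w_n'=\psi'(\lambda-n\theta),\qquad\cE=\sum_{n=1}^Lw_nH_n,\qquad\cD=\sum_{n=1}^Lnw_nJ_n .
\]
We have $w_{n+1}\le w_n\le ew_{n+1}$, $w_L\le N^{-4}$, and
\begin{equation}\label{differences}
\dot w_n=-6an\theta w_n',\qquad w_{n-1}-w_n\le e\theta w_n',\qquad w_{n-1}-2w_n+w_{n+1}\le e\theta^2w_n'.
\end{equation}
Also $w_n\le2\lambda$ for all $n$, and $w_n\le e^{-n\theta/2}$ for $n\ge2\lambda/\theta$. Therefore
\begin{equation}\label{moments}
\sum_{n\ge1}n^2w_n+\sum_{n\ge1}\frac{n^3w_n}{1+w_n}\le C\lambda^4\theta^{-4}\le C\lambda^4\Gamma .
\end{equation}

Step 2: Summing the hierarchy. We claim that
\begin{equation}\label{lyapunov}
\dot{\cE}+(1-9\eps)\cD\le C\lambda^4\Gamma\,(\Sigma+r_N+N^{-3}\sH).
\end{equation}
Multiply the inequality of Lemma \ref{hier} by $w_n$ and sum over $n\le L$. There are three groups of terms.

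\emph{The terms $\cA_n$.} The total coefficient of $|\cA_n|$ is at most
\[
\frac{n(N-n)}Nw_n+\frac{n(n+1)}{4N}w_{n+1}\le nw_n .
\]
For $n=L$, \eqref{crude} gives $Lw_L|\cA_L|\le\eps\cD+CN^{-3}\cI$. For $n<L$ we use \eqref{outerbound}. Its first and last terms contribute at most $e\eps\cD+C\lambda^4\Gamma r_N$.

For the other two terms, let $c_n=nw_n$ for $0\le n<L$ and $c_L=c_{L+1}=0$. Summation by parts gives
\[
\sum_{n=1}^{L-1}c_n\big(aD_n+C_1(D_n-D_{n-1})\big)=\sum_{n=1}^L\big(a(c_{n-1}-c_n)+C_1(c_{n-1}-2c_n+c_{n+1})\big)H_n .
\]
Since $w_n$ decreases in $n$, \eqref{differences} shows that for $n<L$ the coefficient of $H_n$ is at most
\[
an(w_{n-1}-w_n)+C_1n(w_{n-1}-2w_n+w_{n+1})\le2e\,an\theta w_n'\le-\dot w_n .
\]
These terms are thus compensated by the term $\sum\dot w_nH_n$ in $\dot{\cE}$. The term $n=L$ is $(a+C_1)c_{L-1}H_L\le CN^{-3}\sH$.

\emph{The increments of $J_n$.} Let $g_n=w_n(1+w_n)$. Young's inequality gives
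\[
C_0w_n\frac{n^2}N\sqrt{\cI(J_n-J_{n-1})}\le\eps\,ng_n(J_n-J_{n-1})+C\frac{n^3w_n}{1+w_n}\,\frac{\cI}{N^2}.
\]
Since $(\psi+\psi^2)'\le3\psi$, we have $g_n-g_{n+1}\le3w_n$. Also $g_L\le2w_L$. Hence
\[
\sum_{n=2}^Lng_n(J_n-J_{n-1})\le\sum_{n=2}^{L-1}n(g_n-g_{n+1})J_n+Lg_LJ_L\le3\cD .
\]
By \eqref{moments}, this group contributes at most $3\eps\cD+C\lambda^4\Gamma\Sigma$.

\emph{The remaining terms.} As $n\le N$, the second line in Lemma \ref{hier} is at most $2\eps nJ_n+Cn^2\Sigma$. It contributes at most $2\eps\cD+C\lambda^4\Gamma\Sigma$.

Adding the three groups proves \eqref{lyapunov}. For $t\ge t_0$, \eqref{lsin} gives $(1-10\eps)\cD\ge(\gamma_0+\eps)\cE$. So for a.e.\ $t\le T$,
\[
\dot{\cE}+\gamma_0\cE+\eps(\cD+\cE)\le2\cdot\one_{t\le t_0}\cE+C\lambda^4\Gamma(\Sigma+r_N+N^{-3}\sH).
\]
Since $\cE(0)=0$, Gronwall's lemma and \eqref{remainder} yield
\begin{equation}\label{integrated}
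e^{\gamma_0T}\cE(T)+\int_0^Te^{\gamma_0t}(\cD+\cE)\dd t\le C\lambda^4\Gamma\Big(N^{-2}+\int_0^Te^{\gamma_0t}\Sigma\dd t\Big).
\end{equation}

Step 3: Bounding the source. Take $\lambda=4$. Then $w_3\ge1$, so $J_3+H_3\le\cD+\cE$. Let
\[
Z=\int_0^Te^{\gamma_0t}(J_3+H_3+r_N)\dd t,
\]
which is finite for the regularized model. By \eqref{Ubound}, Cauchy--Schwarz and Lemma \ref{apriori},
\[
\int_0^Te^{\gamma_0t}\Sigma\dd t\le C\big(N^{-2}+N^{-1}\sqrt Z+N^{-1}Z\big).
\]
Thus \eqref{integrated} and \eqref{remainder} give $Z\le C\Gamma(N^{-2}+N^{-1}\sqrt Z+N^{-1}Z)$. By \eqref{regime}, $C\Gamma/N\le1/2$ if $N_1$ is large. We conclude that
\begin{equation}\label{source}
Z\le C\Gamma^2N^{-2},\qquad\int_0^Te^{\gamma_0t}\Sigma\dd t\le C\Gamma N^{-2}.
\end{equation}

Step 4: General $k$. Suppose first that $\lambda=4k$ satisfies \eqref{lambda}. Then $3k\le L$, and $w_n\ge k$ for $n\le3k$. By \eqref{compare},
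\[
\cE(T)\ge\sum_{n=2k}^{3k}w_nH_n(T)\ge\frac{k^2}2H(F_T^{N,k}|f_T^{\otimes k}).
\]
Now \eqref{integrated} and \eqref{source} give \eqref{goal}. Otherwise $k>L\theta(0)/8\ge cN\Gamma^{-1/4}$. In that case \eqref{globalbound} and \eqref{source} give
\[
H(F_T^{N,k}|f_T^{\otimes k})\le\sH(T)\le C\Gamma e^{-\gamma_0T}\le C\Gamma^{3/2}e^{-\gamma_0T}\frac{k^2}{N^2}.
\]

Step 5: Removing the regularization. We have proved \eqref{mainbound} for the regularized model, with a constant independent of $\delta<\eta$. Proposition \ref{wp} and the lower semicontinuity of the relative entropy give \eqref{mainbound} for the original model.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

We return to the unregularized model. For a bounded function $\varphi$ on $E$ write $\tilde\varphi=\varphi-\langle\varphi,f_t\rangle$. We measure pair correlations by
\[
\beta_N(t)=\sup_{|\varphi|,|\phi|\le1}\big|\langle\tilde\varphi\otimes\tilde\phi,F_t^{N,2}\rangle\big| .
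\]

\begin{lemma}\label{correlations}
The following hold almost surely for all $t$, with constants depending only on $A$ and $M$.
\begin{enumerate}
\item For $2\le k\le N$, $H(F_t^{N,k}|f_t^{\otimes k})\ge ck^2\beta_N(t)^2$.
\item Let $N\ge3$. If $\Phi$ is bounded on $E^3$ and has zero $f_t$-mean in each variable, then $|\langle\Phi,F_t^{N,3}\rangle|\le C\|\Phi\|_{L^\infty}N^{-6/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By polarization it suffices to consider $\phi=\varphi$ with $|\varphi|\le1$. Let $\Psi=\frac1k\sum_{i\ne j}\tilde\varphi(y_i)\tilde\varphi(y_j)$ on $E^k$. It has mean zero under $f_t^{\otimes k}$, and $|\Psi|\le\frac1k(\sum_i\tilde\varphi(y_i))^2+4$. By Hoeffding's inequality its tails are exponential, uniformly in $k$. Hence $\log\langle e^{\tau\Psi},f_t^{\otimes k}\rangle\le C\tau^2$ for $|\tau|\le1/C$.

The number $b=\langle\Psi,F_t^{N,k}\rangle=(k-1)\langle\tilde\varphi^{\otimes2},F_t^{N,2}\rangle$ satisfies $|b|\le C$, by Theorem \ref{main} and \eqref{pinsker}. The variational formula for the entropy gives $H(F_t^{N,k}|f_t^{\otimes k})\ge\tau b-C\tau^2$. Take $\tau$ to be a small multiple of $b$.

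(2) Let $\Psi$ be the average of $\Phi$ over all triples of distinct indices in $\{1,\dots,k\}$. Write $g=f_t^{\otimes k}$ and $F=F^{N,k}_t$. Terms with different index sets are orthogonal under $g$, so $\langle\Psi^2,g\rangle\le Ck^{-3}\|\Phi\|_{L^\infty}^2$. Now use
\[
F-g=2\sqrt g\,(\sqrt F-\sqrt g)+(\sqrt F-\sqrt g)^2 .
\]
By \eqref{pinsker} and Theorem \ref{main},
\[
|\langle\Phi,F^{N,3}_t\rangle|=|\langle\Psi,F-g\rangle|\le C\|\Phi\|_{L^\infty}\big(k^{-1/2}N^{-1}+k^2N^{-2}\big).
\]
Choose $k\ge3$ of order $N^{2/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{correlations}(1) and Jensen's inequality, it suffices to prove that
\[
\beta:=\liminf_{N\to\infty}N\sup_{t\le T}\mathbb E\beta_N(t)>0 .
\]
We may decrease $T$, and we assume $T\le1$. Our test functions are finite sums $\varphi(z,x)=\sum_j\one_{A_j}(z)\varphi_j(x)$ with $\varphi_j$ smooth. Constants may now depend on $\varphi$ and $\sigma$, and dependence on $\kappa$ is shown explicitly. Put
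\[
g_t(y_1,y_2)=\tilde\varphi(y_2)\nabla\varphi(y_1),\qquad\Upsilon_t=\langle g_t\cdot z_2K(x_1-x_2),f_t^{\otimes2}\rangle .
\]

Step 1: Some test function has $\Upsilon_0\ne0$. Suppose not. We have
\[
\Upsilon_0=\big\langle\varphi(y_2)\nabla\varphi(y_1)\cdot(z_2K(x_1-x_2)-u_0(x_1)),f_0^{\otimes2}\big\rangle .
\]
Polarize and integrate by parts. For $\varpi^{\otimes2}$-a.e.\ $(z_1,z_2)$, the functions $\ell_i=\log f_0(z_i,\cdot)$ then satisfy, for $x_1\ne x_2$,
\[
K(x_1-x_2)\cdot\big(z_2\nabla\ell_1(x_1)-z_1\nabla\ell_2(x_2)\big)=u_0\cdot\nabla\ell_1(x_1)+u_0\cdot\nabla\ell_2(x_2).
\]
Integrating in $x_2$ shows that $u_0\cdot\nabla\ell_1=0$. Integrating in $x_1$ shows that $u_0\cdot\nabla\ell_2=0$. Now put $x_1=x_2+h$ and take Fourier coefficients in $x_2$:
\[
p\cdot K(h)\,\big(z_2\hat\ell_1(p)e^{ip\cdot h}-z_1\hat\ell_2(p)\big)=0 .
\]
For $p\neq0$ the first factor is nonzero on a nonempty open set of $h$. Hence $z_2\hat\ell_1(p)=0$ for all $p\ne0$. This forces $\varpi=\delta_0$ or $f_0=1$ a.e., contrary to the hypotheses.

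Fix $\varphi$ with $\Upsilon_0\ne0$. The process $\Upsilon_t$ is bounded and continuous. After decreasing $T$ we therefore have $\upsilon:=\int_0^T\mathbb E\Upsilon_t\dd t\ne0$.

Step 2: Evolution of the pair correlation. Let $\mathcal L=\Delta+u_t\cdot\nabla+\frac12\sum_l(\sigma_l\cdot\nabla)^2$, and note that $|u_t|\le AM\|K\|_{L^1}$. Apply It\^o's formula to $\tilde\varphi(Y_1)\tilde\varphi(Y_2)$, using \eqref{vortex} and \eqref{mf}. All terms are integrable because $F^N\le M^N$. We obtain
\begin{equation}\label{ito}
\mathbb E\langle\tilde\varphi^{\otimes2},F_T^{N,2}\rangle-\int_0^T\mathbb E\Big\langle2\widetilde{\mathcal L\varphi}\otimes\tilde\varphi+\sum_l\big(\widetilde{\sigma_l\cdot\nabla\varphi}\big)^{\otimes2},F_t^{N,2}\Big\rangle\dd t=\frac2NR_2+\frac{2(N-2)}NR_3,
\end{equation}
where
\begin{align*}
R_2&=\int_0^T\mathbb E\big\langle g_t\cdot(z_2K(x_1-x_2)-2u_t(x_1)),F_t^{N,2}\big\rangle\dd t,\\
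R_3&=\int_0^T\mathbb E\big\langle g_t\cdot z_3K(x_1-x_3),F_t^{N,3}-F_t^{N,2}\otimes f_t\big\rangle\dd t .
\end{align*}
The left-hand side of \eqref{ito} is at most $C\sup_{t\le T}\mathbb E\beta_N(t)$ in absolute value.

Two estimates below are first obtained for the regularized model. They pass to the limit at fixed $N$, since the densities are bounded by $M^N$ and converge in $L^1$, and $K_\delta\to K$ in $L^1$.

Step 3: $R_2\to\upsilon$. Theorem \ref{main} gives $\|F_t^{N,2}-f_t^{\otimes2}\|_{L^1}\le C/N$. By \eqref{hardy} and Cauchy--Schwarz in the regularized model,
\[
\int_0^T\!\!\int_{|x_1-x_2|<r^2}\frac{F_t^{N,2}}{|x_1-x_2|}\dd t\le\Big(Mr^2+\frac CN\Big)^{1/2}\int_0^T(\sqrt{\cI}+4)\dd t\le C(r+N^{-1/2}).
\]
Letting $N\to\infty$ and then $r\to0$, we may replace $F^{N,2}_t$ by $f_t^{\otimes2}$ in $R_2$. The term containing $u_t$ then vanishes, because $\tilde\varphi$ is centered.

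Step 4: The term $R_3$. Given $\kappa>0$, take $\eta$ from Proposition \ref{key}. Split $R_3=R_3^\flat+R_3^\sharp$ according to $K=K_\eta+(K-K_\eta)$. In the regularized model, restricting to the event $s_1=s_2=1$ bounds the bracket in $R_3^\sharp$ by $C(\bE|U_2^\sharp|^2)^{1/2}$. For large $N$, \eqref{source} with $\gamma=1$ gives $\int_0^T(J_3+H_3)\le CN^{-2}$, where $C$ does not depend on $\kappa$. Proposition \ref{key} thus yields
\[
|R_3^\sharp|\le C\sqrt\kappa\,N^{-1}+C_\kappa e^{-N/2}.
\]

The bracket in $R_3^\flat$ equals $\langle\Phi,F_t^{N,3}\rangle$ with $\Phi=g_t\cdot(z_3K_\eta(x_1-x_3)-K_\eta*v_t(x_1))$. This function is bounded and has zero mean in $y_2$ and in $y_3$. Its mean in $y_1$ is $\tilde\varphi(y_2)\tilde\phi(y_3)$, where
\[
\phi(y_3)=z_3\int\nabla\varphi(y_1)\cdot K_\eta(x_1-x_3)f_t(y_1)\,m(\mathrm dy_1)
\]
is bounded uniformly in $\eta$. Applying Lemma \ref{correlations}(2) to $\Phi-\tilde\varphi(y_2)\tilde\phi(y_3)$ gives
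\[
|R_3^\flat|\le C\sup_{t\le T}\mathbb E\beta_N(t)+C_\kappa N^{-6/5}.
\]

Multiply \eqref{ito} by $N$ and take the lower limit as $N\to\infty$. We find $|\upsilon|\le C\beta+C\sqrt\kappa$. Since $\kappa$ is arbitrary and $\upsilon\ne0$, it follows that $\beta>0$.
\end{proof}

\appendix
\section{Well-posedness and regularization}\label{app}

The arguments here are standard. The treatment of collisions follows \cite{FGP} and \cite[Appendix A]{SZ}.

\begin{proof}[Proof of Proposition \ref{wp}]
Step 1: Linear equations. Consider $\mathrm Dg=(\Delta g-b\cdot\nabla g)\dd t$, where $b$ is adapted, divergence free, continuous in time and smooth in space. Composition with the flow $\Theta_t$ turns it into a pathwise uniformly parabolic equation in divergence form. Its coefficients are continuous in time and smooth in space. Smooth data therefore give a unique smooth solution, which obeys the maximum principle. In our applications its derivatives are bounded locally in time, uniformly in the intensities.

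Now consider the particle system with kernel $K_\delta$. Given $W$ and the intensities, $(\Theta_t^{-1}X_i(t))_{i\le N}$ is a diffusion whose Fokker--Planck equation is the transform of \eqref{liouville}. This proves \eqref{liouville} and the bounds on $F^{N,\delta}$. The upper bound $M^N$ also holds when this system starts from $f_0^{\otimes N}$.

Step 2: The mean field equation. Let $f$ and $f'$ take values in $[0,M]$ and solve the linear equation with bounded divergence free velocities $u$ and $u'$. In It\^o's formula for the squared norm \cite[Theorem 4.2.5]{LR} the noise terms cancel, and
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\|f-f'\|_{L^2(m)}^2+\|\nabla(f-f')\|_{L^2(m)}^2\le M^2\|u-u'\|_{L^2}^2 .
\end{equation}
For the associated vorticities $v$ and $v'$ we have
\[
\|K_\delta*v-K_{\delta'}*v'\|_{L^2}\le A\|K\|_{L^1}\|f-f'\|_{L^2(m)}+AM\|K_\delta-K_{\delta'}\|_{L^1}.
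\]
Picard iteration on the velocity thus produces $f^\delta$. Gronwall's lemma shows that $(f^\delta)$ is Cauchy as $\delta\to0$ in the norms of \eqref{energy}, on bounded time intervals and with deterministic bounds. The limit solves \eqref{mf}. The same estimate gives uniqueness.

Step 3: The particle system. Start the system with kernel $K_\delta$ from the original data $Y_i(0)$. Let $\tau_\delta$ be the first time at which two positions are within distance $\delta$. Apply It\^o's formula to $\sum_{i\ne j}G_\delta(X_i-X_j)$ up to time $T\wedge\tau_\delta$.

Away from the origin $\Delta G=1$. The corrections coming from $\sigma$ are bounded, by \eqref{kernel} and the smoothness of $\sigma$. The mutual interaction of a pair does not contribute to its own term, because $\nabla G_\delta\cdot K_\delta=0$. So the drift is bounded by
\[
C_{N,A,\sigma}\Big(1+\sum_{i,j,j'\text{ distinct}}|X_i-X_j|^{-1}|X_i-X_{j'}|^{-1}\Big).
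\]
This function is Lebesgue integrable, and the density of the particles is at most $M^N$. Hence the expectation of the stopped sum is bounded uniformly in $\delta$. Moreover $G_\delta\ge-C$ everywhere, and $G_\delta(x)\ge c\log(1/\delta)-C$ for $|x|\le\delta$. It follows that $\mathbb P(\tau_\delta\le T)\to0$.

The solutions for different $\delta$ agree up to these stopping times. They therefore define the unique solution of \eqref{vortex}. Finally, this coupling and the $L^1$ contraction property of \eqref{liouville} give
\[
\sup_{t\le T}\|F_t^{N,\delta}-F_t^N\|_{L^1}\le2\,\mathbb P(\tau_\delta\le T\,|\,W)+N\|f_0^\delta-f_0\|_{L^1(m)} .
\]
The right-hand side tends to zero in probability. A diagonal subsequence converges almost surely for every $T$.
\end{proof}

\end{document}
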